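# Error threshold in correlated landscapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quasispecies equation in the $p$-spin landscapes, where neighboring sequences have correlated fitnesses. We prove that a *first order* transition takes place for every $p\ge3$ and every mutation rate. For even $p$, the overlap of the ancestral line with a master sequence is either zero or larger than a constant depending only on $p$, so it drops discontinuously at the error threshold. For odd $p$, either this overlap or the derivative of the log mean fitness jumps. We also obtain the exact mean fitness up to the first transition.

---

Eigen's quasispecies equation [1] governs a large population of sequences of length $L$ under selection and mutation. Its best known prediction is the error threshold, which separates two regimes:

- a *frozen* one, in which the line of descent stays near one sequence;
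- a *free* one, in which it wanders through sequence space.

Leuthäusser [2] mapped the equation onto a layered Ising system, and Tarazona [3] stressed that the population is its surface layer. The bulk layers describe the ancestors [4]. Franz, Peliti and Sellitto [5] solved the Random Energy Model (REM) landscape with replicas. Franz and Peliti [6] then argued that the threshold is of first order both for the REM and for a single sharp peak.

In those two landscapes one mutation erases all information about fitness. The standard correlated landscapes are the $p$-spin models, which tend to the REM as $p\to\infty$. Error thresholds in correlated landscapes have been explored numerically [7]. For the continuous-time analogue, the $p$-spin glass in a transverse field, replica calculations predict a first order transition [8]. Rigorous work on that model includes the transition at $p=\infty$ [9], convergence of the free energy as $p\to\infty$ [10], a Parisi formula for even $p$ [11], and the absence of replica order at strong field for $p=2$ [12]. None of these results determines the order of the transition at finite $p$.

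Here we prove that a first order transition occurs for every $p\ge3$. The main obstacle is that the mean-field equations might admit a critical solution, with correlations decaying in time as $t^{-2/p}$, like those of the Sachdev–Ye type [13]. Such a solution would allow a continuous threshold. We exclude it by using the fact that one genotype carries at most $L\ln2$ of information from past to future.

Let $s\in\{\pm1\}^L$. For real vectors write $v\cdot v'=L^{-1}\sum_iv_iv_i'$ and $|v|^2=v\cdot v$. For a mutation rate $0<\mu<1/2$, the mutation matrix and the fitness are

$$Q_{ss'}=\frac{e^{\beta L\,s\cdot s'}}{(2\cosh\beta)^L},\qquad \beta=\frac12\ln\frac{1-\mu}{\mu},\qquad w_s=e^{kH(s)}.$$

The landscape is

$$H(v)=\sum_{j=p}^{P}\sqrt{a_j}\,L^{(1-j)/2}\sum_{i_1,\dots,i_j}g_{i_1\dots i_j}v_{i_1}\cdots v_{i_j},$$

with independent standard Gaussians $g$. Thus $\mathbb E H(v)H(v')=L\,\xi(v\cdot v')$, where $\xi(x)=\sum_ja_jx^j$. We assume $p\ge3$, $a_j\ge0$, $a_p>0$ and $\xi(1)=1$. The pure $p$-spin landscape is $\xi(x)=x^p$.

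The stationary mean fitness is the largest eigenvalue $\lambda$ of the positive definite matrix $A=W^{1/2}QW^{1/2}$, where $W=\mathrm{diag}(w_s)$. Let $\lambda(r)$ be the largest eigenvalue of $A$ restricted to the ball $\{s:s\cdot\sigma\ge r\}$, maximized over the center $\sigma\in\{\pm1\}^L$. Define

$$\phi(k)=\lim\frac{\mathbb E\ln\lambda}{L},\qquad \phi(k,r)=\lim\frac{\mathbb E\ln\lambda(r)}{L},\qquad m(k)=\sup\{r:\phi(k,r)=\phi(k)\}.$$

Here $r\in(0,1]$ is rational and $\sup\emptyset=0$. The limits are taken along any sequence of lengths on which they all exist. By equicontinuity in $k$, every sequence has such a subsequence.

Thus $m$ is the largest overlap with a master sequence that can be imposed on all ancestors at no cost in growth rate. It is the bulk counterpart of the overlap of [6]. The function $\phi$ is convex and $m$ is upper semicontinuous. The error threshold is $k_{\rm t}=\inf\{k>0:m(k)>0\}$.

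Consider also an Ising chain $(\tau_t)_{t\in\mathbb Z}$ with pair couplings $\beta\mathbf 1_{|t-u|=1}+J(t-u)$, where $J\ge0$ is summable. Let $\Phi(J)(t)=\langle\tau_0\tau_t\rangle$, with free boundary conditions. The free regime will be described by

$$C=\Phi\big(k^2\xi'(C)\big).\tag{1}$$

Equations of this type go back to replica calculations [14].

**Theorem.** *For every such $\xi$ and every $0<\mu<1/2$, one has $0<k_{\rm t}\le\sqrt{2\ln2}$, and the following hold.*

1. *Suppose $\xi\ge0$ on $[-1,1]$, as for every pure landscape with even $p$. There is $m_0>0$, depending only on $\xi$, such that for every $k$ either $m(k)=0$ or $m(k)\ge m_0$. In particular, $m$ jumps at $k_{\rm t}$ from $0$ to at least $m_0$.*
2. *For general $\xi$, either $m(k_{\rm t})>0$ or $\phi'$ jumps at some point of $(0,k_{\rm t}]$. The first alternative holds whenever $\mu$ is close enough to $1/2$.*
3. *Let $k_1$ be the infimum of the $k>0$ at which $m>0$ or $\phi'$ jumps. Then $k_1>0$. For $k\le k_1$, eq. (1) has a smallest solution $C_k$, which is summable even at $k_1$, and*
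$$\phi(k)=\int_0^k x\sum_{t\in\mathbb Z}\xi(C_x(t))\,dx .$$

Setting $\xi(x)=0$ for $x<1$ formally gives $\phi=k^2/2$, the free branch of [5,6] in our normalization.

Below, $K$ denotes constants that depend only on $\xi$ as long as $k\le3$, and $\|\cdot\|$ is the $\ell^1$ norm. We use Gaussian concentration and integration by parts [15]. The usual net bound for Gaussian tensors gives, for all $|v|\le1$,

$$|H(v)|\le GL|v|^p,\qquad L^{-1}\sum_i(\partial_iH(v))^2\le G^2|v|^{2p-2},\tag{2}$$

where $G$ has moments bounded in $L$.

We also need four facts on Ising ferromagnets with summable couplings. Write $\chi=\sum_t\langle\tau_0\tau_t\rangle$ for the zero-field susceptibility, and a semicolon for a covariance.

- **(F1)** Correlations increase with the couplings and the field. For couplings and fields of arbitrary sign, taking absolute values gives an upper bound [16].
- **(F2)** In a uniform field $h\ge0$, $\langle\tau_0\rangle_h\le\chi h$ and $\langle\tau_0;\tau_t\rangle_h\le\langle\tau_0\tau_t\rangle_0$. In zero field, $\langle\tau_a\tau_b;\tau_c\tau_d\rangle\le\langle\tau_a\tau_c\rangle\langle\tau_b\tau_d\rangle+\langle\tau_a\tau_d\rangle\langle\tau_b\tau_c\rangle$ [17].
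- **(F3)** In a nonzero uniform field the Gibbs state is unique. In zero field every translation-invariant Gibbs state is a mixture of the plus and minus states, so its two-point function is $\Phi(J)$ [18].
- **(F4)** Let
$$S_\ell(J)=\sum_{|a|\le\ell<|b|}\langle\tau_0\tau_a\rangle_{[-\ell,\ell]}\tanh\big(\beta\mathbf 1_{|a-b|=1}+J(a-b)\big).$$
If $S_\ell<1$, the Simon–Lieb inequality gives $\chi\le(2\ell+1)/(1-S_\ell)$, on $\mathbb Z$ or on a ring [19].

We begin with the layered system, closed into a ring of even length $T\ge6$. With $R_{tu}=s(t)\cdot s(u)$, its partition function is

$$Z_T=\sum_{s(1),\dots,s(T)}\ \prod_tQ_{s(t)s(t+1)}w_{s(t)}\ \exp\Big(\frac L2\sum_{t,u}y(t-u)R_{tu}\Big).$$

The small source $y$ selects a phase. Along a further subsequence of lengths, $\mathbb E\ln Z_T/LT$ converges for every $T$ to a convex function $\phi_T(k,y)$. Since $\lambda^T\le\mathrm{Tr}A^T\le2^L\lambda^T$,

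$$|\phi_T(k,y)-\phi(k)|\le T^{-1}\ln2+\|y\|/2.\tag{3}$$

We take $y$ in the cone of functions $y(t)=\int_{(0,1]}(x^t+x^{T-t})\rho(dx)$, $0\le t\le T$, with $\rho\ge0$. This cone has nonempty interior among symmetric functions on the ring. Call a ring *regular* if $k>0$, $y$ is interior, and $\phi_T$ is differentiable at $(k,y)$. Almost every point of the cone qualifies. We put $e_T=\partial_k\phi_T$, and denote by $s'$ an independent replica.

**Lemma 1.** *On a regular ring, as $L\to\infty$, $R_{tu}\to C_T(t-u)$ and $s(t)\cdot s'(u)-s(0)\cdot s'(0)\to0$ in probability. The function $C_T$ is deterministic, nonnegative and nonincreasing on $[0,T/2]$. If $v$ is the average of the layers in an arc $I$, then*

$$\frac{\mathbb E\langle H(v)\rangle}{L}\to k\sum_u\Big[\xi\Big(\frac1{|I|}\sum_{t\in I}C_T(t-u)\Big)-\zeta\Big],\tag{4}$$

*where $0\le\zeta\le\xi(q_T)$ and $q_T=C_T(T/2)$. In particular, every term is nonnegative.*

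*Proof.* We use reflection positivity and Gaussian domination [20]. Take a reflection of the ring, through layers or through bonds, and condition on the layers it fixes. Let $X,X'$ have as rows the layers of the two halves, with mirror images in the same row.

The halves interact through $\exp(L\sum B_{ab}X_a\cdot X_b')$, and $B$ is positive definite because $y$ is interior. With $Y=B^{1/2}X$, the weight is $f(X)f(X')\exp(-\|Y-Y'\|_2^2/2)$ for some $f\ge0$. The Gaussian kernel is positive definite and invariant under Euclidean motions $O$. Cauchy–Schwarz therefore gives

$$\big\langle\exp\tfrac12\big(\|Y-Y'\|_2^2-\|OY-Y'\|_2^2\big)\big\rangle\le1.$$

Let $O$ translate one row by $\pm L^{-1/2}z$ with $|z|\le1$, or rotate two rows by $\pm L^{-1/2}$. It follows that

$$z\cdot(X_a-X_a')\to0,\qquad X_a\cdot X_b'-X_b\cdot X_a'\to0.$$

Choosing for $z$ a layer of the other replica proves the claim on replica overlaps. Choosing a layer fixed by the reflection gives $R_{x,x+1}-R_{x+1,x+2}\to0$. The second relation gives $R_{x,x+t}-R_{x+1,x+t+1}\to0$ for $2\le t\le T/2$. Differentiability in $y$ and Gaussian concentration make $T^{-1}\sum_xR_{x,x+t}$ converge to a constant. Hence $R_{tu}\to C_T(t-u)$.

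Reflection positivity applied to $s_i(a)$ and to $s_i(a)-s_i(a+1)$ shows that $C_T$ is nonnegative and convex on $[0,T]$. By symmetry it is nonincreasing up to $T/2$.

Integration by parts gives (4) with $\zeta=\lim\mathbb E\langle\xi(s(0)\cdot s'(0))\rangle$. This limit exists because, for $|I|=1$, the left side tends to $e_T$. Finally, expand $\xi$ in spin monomials $F$. Reflection positivity gives $\langle F(s(0))F(s(T/2))\rangle\ge\langle F\rangle^2\ge0$, whence $0\le\zeta\le\xi(q_T)$. ∎

Let $\bar C_T$ be the average of $C_T$ over the ring, and put $J_T(t)=k^2[\xi'(C_T(t))-\xi'(\bar C_T)]$.

**Lemma 2.** *For $t,N\ge1$,*

$$C_T(t)\le K\big[q_T+(kt)^{-2/p}\big],\qquad\sum_{N\le|t|\le T/2}|J_T(t)|\le Kk\big[(kN)^{2/p-1}+\bar C_T^{\,p/2-1}\big].\tag{5}$$

*Proof.* For an arc of $\ell\le T/2$ layers, $\lim|v|^2\le c_\ell=2\ell^{-1}\sum_{t=0}^{\ell-1}C_T(t)$. Equations (2) and (4) and monotonicity give

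$$k\sum_{t=\ell}^{T/2}[\xi(C_T(t))-\zeta]\le Kc_\ell^{p/2}.\tag{6}$$

Put $b(t)=q_T+(kt)^{-2/p}$ and $M=\max_{1\le t\le T/2}C_T(t)/b(t)$. Since $p>2$, we have $c_\ell\le K(1+M)b(\ell)$. Take $\ell=\lceil t/2\rceil$ in (6). At least $t/2$ terms are no smaller than $a_p(C_T(t)-q_T)^p$, so

$$C_T(t)-q_T\le K(kt)^{-1/p}c_\ell^{1/2}\le K\sqrt{1+M}\,b(t).$$

Thus $M\le1+K\sqrt{1+M}$, which proves the first bound.

For the second, write $J_T$ as the difference of $k^2[\xi'(C_T)-\xi'(q_T)]$ and $k^2[\xi'(\bar C_T)-\xi'(q_T)]$. We use

$$\xi'(a)-\xi'(a')\le P\,[\xi(a)-\xi(a')]/a\qquad(0\le a'\le a).$$

In the first part, the times $t\ge N$ with $(kt)^{-2/p}\ge q_T$ contribute at most $Kk(kN)^{2/p-1}$. If $\ell$ is the first time with $(k\ell)^{-2/p}<q_T$, then $c_\ell\le Kq_T$. By (6), the times from $\ell$ on contribute at most $Kkq_T^{p/2-1}$.

For the second part, take $I$ to be the whole ring in (4). This gives $kT[\xi(\bar C_T)-\xi(q_T)]\le K\bar C_T^{\,p/2}$, so the contribution is at most $Kk\bar C_T^{\,p/2-1}$. Since $q_T\le\bar C_T$, the claim follows. ∎

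We now follow a single locus, by the cavity method [15].

**Lemma 3.** *On a regular ring, any limit law of $\tau_t=s_1(t)$ is a mixture of Ising rings with couplings $\beta\mathbf 1_{|t|=1}+y+J_T$ in a uniform random field $\bar h$. Moreover $\mathbb E\tau_0\tau_t=C_T(t)$ and $\mathbb E\bar h^2\le Kk^2\bar C_T^{\,p-1}$.*

*Proof.* Let $\hat s$ be $s$ with its first coordinate set to zero. Then $H(s)=H(\hat s)+s_1\partial_1H(\hat s)$ plus a remainder. The three terms use disjoint sets of Gaussians. The remainder has variance $O(1/L)$, so dropping it changes the Gibbs measure by $o(1)$ in expected total variation.

The measure is then proportional to $\Gamma(\hat s)\pi(\tau)\exp(\sum_th_t\tau_t)$. Here $\Gamma$ is the measure of the other loci, $\pi$ is the Ising ring with couplings $\beta\mathbf 1_{|t|=1}+y$, and $h_t=k\,\partial_1H(\hat s(t))$. The field $k\,\partial_1H$ is independent of $\Gamma$ and has covariance $k^2\xi'$.

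By spin-flip symmetry, $\sum_\tau\pi(\tau)e^{\sum h_t\tau_t}\ge1$. The normalization has bounded expectation. Hence the overlap limits of Lemma 1 also hold under $\Gamma$.

Let $\bar h$ be $k\,\partial_1H$ evaluated at the time average of $\hat s$, and let $z_t=h_t-\bar h$. By Lemma 1, the covariance of $z$ tends to the matrix $J_T(t-u)$. Its covariances with $\bar h$, and with all the fields of another replica, tend to zero. Thus, for bounded continuous $f$ and fixed $\tau$,

$$\mathbb E\Big[\Gamma\Big(f(\bar h)\,e^{\bar h\sum\tau_t}\big(e^{\sum z_t\tau_t}-e^{\frac12\sum J_T(t-u)\tau_t\tau_u}\big)\Big)^2\Big]\to0.$$

Indeed, the square is a two-replica average of a Gaussian integral. That integral is a bounded continuous function of the overlaps and vanishes on their limit set.

We may therefore replace the first exponential in the bracket by the second, since both normalizations are at least $1$. This gives the stated conditional law. The last two claims follow from symmetry among loci, eq. (2) and Fatou's lemma. ∎

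Define a *state* at $k>0$ to be a pointwise limit $(C,e)$ of $(C_T,e_T)$ along regular rings with $T\to\infty$, $\|y\|\to0$, and selection strength tending to $k$. States exist at every $k$, and limits of states are states. For a state, put

$$q=\lim_{t\to\infty}C(t),\qquad J=k^2[\xi'(C)-\xi'(q)].$$

Monotonicity gives $\limsup\bar C_T\le q$. A smaller limit point would make the limit of $J_T$ nonsummable, against (5). Hence $\bar C_T\to q$, and

$$C(t)\le K[q+(kt)^{-2/p}],\qquad\sum_{|t|\ge N}J(t)\le Kk[(kN)^{2/p-1}+q^{p/2-1}],\tag{7}$$

$$\|J\|\le Kk,\qquad\limsup\big\|\,|J_T|+y-J\big\|\le Kkq^{p/2-1}.\tag{8}$$

For the first bound in (8), use $J\le Kk^2$ and take $N=\lceil1/k\rceil$ in (7).

**Lemma 4.**

- *(i) Every state has $\phi_-'(k)\le e\le\phi_+'(k)$, and both endpoints occur. Also $k(1-\xi(q))\le e\le\sqrt{2\ln2}$, and $e=k\sum_t\xi(C(t))$ if $q=0$.*
- *(ii) $C\ge\Phi(J)$, with equality if $q=0$.*
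- *(iii) Every state has $q\le m(k)$. If $m(k)>0$, some state has $q>0$.*

*Proof.* (i) The first claim follows from (3) and convexity, the endpoints being reached as limits from either side. The others follow from (4) with $|I|=1$, the tail bound (6), and $\mathbb E\max_sH\le L\sqrt{2\ln2}$.

(ii) Choose $N_T\to\infty$ so slowly that $\sum_{|t|\le N_T}|J_T-J|\to0$. In Lemma 3, put $h=\bar h+\sum_{|u|>N_T}J_T(u)\tau_u$. On $[N_T,T/2]$, $J_T$ is monotone and uniformly $o(1)$. So shifting $\tau$ changes $h$ by $o(1)$.

In any limit law, therefore, $\tau$ given $h$ is a translation-invariant Gibbs state of the chain with couplings $J$ and uniform field $h$. If $q=0$, then $h=0$ by (5) and Lemma 3. Now apply (F1) and (F3).

(iii) Let $r<q$ and fix $n$. For large $T$, with probability tending to one, $R_{tu}\ge r$ whenever $|t-u|\le n$. Cut the ring into $\lceil T/n\rceil$ arcs of at most $n$ steps. Each arc stays in the ball centered at its first layer. These histories thus have total weight at most $2^{L\lceil T/n\rceil}\lambda(r)^Te^{LT\|y\|/2}$. By concentration, $\phi(k)\le\phi(k,r)+n^{-1}\ln2$. Letting $n\to\infty$ gives $r\le m(k)$.

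Conversely, suppose $\phi(k,r)=\phi(k)$, and take the constant source $y=T^{-3/2}$. Histories confined to a ball have a time average of norm at least $r$, so

$$\phi_T(k,y)-\phi_T(k,0)\ge\tfrac12T^{-1/2}r^2-T^{-1}\ln2.$$

By convexity, nearby regular rings have $\bar C_T\ge r^2-2T^{-1/2}$. They yield a state with $q\ge r^2$. ∎

The next lemma says that a chain of finite susceptibility cannot support a small overlap.

**Lemma 5.** *For every $\Lambda$ there is $q_\Lambda>0$, depending only on $\Lambda$ and $\xi$, with the following property. If a state at $k\le2$ has $q\le q_\Lambda$, and $S_\ell(J)\le1/2$ for some $\ell\le\Lambda/k$, then $q=0$.*

*Proof.* Let $\chi_T$ be the susceptibility of the ring with long-range couplings $|J_T|+y$. Lemma 3, (F1) and (F2) give $\bar C_T\le\chi_T/T+\chi_T^2\,\mathbb E\bar h^2$. If $\chi_T\le\chi$ for large $T$, then

$$q\le Kk^2\chi^2q^{p-1}.\tag{9}$$

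Changing the couplings by $\eta k$ in norm changes each correlation in $[-\ell,\ell]$ by at most $(2\ell+1)\eta k$. By (8), the hyperbolic tangents in $S_\ell$ sum to at most $2+Kk(2\ell+1)$. So the ring value of $S_\ell$ exceeds $S_\ell(J)$ by at most $K(1+\Lambda)^2q^{p/2-1}+o(1)$.

For small $q$ it is at most $3/4$, and (F4) gives $k\chi\le K(1+\Lambda)$. Since $p\ge3$, eq. (9) then forces $q=0$ for small $q$. ∎

We come to the central estimate. For a state with $q=0$, define

$$B_n=\frac{k^2}2\sum_{t,u=1}^n\xi(C(t-u))-\sum_{t<u}J(u-t)C(u-t)+\ln\mathbb E_0\,e^{\sum_{t<u}J(u-t)\tau_t\tau_u}.$$

All times lie in $[1,n]$, and $\mathbb E_0$ refers to the chain with $J=0$.

**Lemma 6.** *Take a state at $k\le2$, and $n=2^N$ with $(kn)^2q^p\le1$. Assume either (a) $\xi\ge0$ on $[-1,1]$, or (b) $q=0$ and $B_n\le n\phi(k)$. Then*

$$\sum_{j\le N,\ k2^j\ge1}S_{2^j}(J)^{2p}\le K.\tag{10}$$

*Proof.* The idea is that the past raises the fitness of time-averaged genotypes inside a window, on every time scale. An isolated window cannot reproduce this effect at a bounded cost.

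Let $v_j$ be the average of $s(1),\dots,s(2^j)$, for $0\le j\le N$. Let $\theta$ be a Euclidean unit vector with nonnegative entries, and set

$$U=k\sum_{t=1}^nH(s(t)),\qquad V=\sum_j\theta_jk2^jH(v_j),\qquad d_j=(k2^j)^2\xi(C(2^{j+1})).$$

Let $\Omega$ be the set of histories $s(1),\dots,s(n)$ with all $|R_{tu}-C(t-u)|\le\epsilon$. Put

$$\mathcal Z(\gamma)=\sum_\Omega P_0\,e^{U+\gamma V},\qquad P_0=2^{-L}\prod_{t<n}Q_{s(t)s(t+1)}.$$

We let $\epsilon\to0$ last, at fixed $n$, and omit errors $O(\epsilon)$.

On $\Omega$, $\mathrm{Cov}(U,V)/L$ is a fixed number $b$. By (7), $v_i\cdot v_j\le K(k2^j)^{-2/p}$ for $i\le j$. Hence

$$\mathrm{Var}\,V/L\le K\sum_{i\le j}\theta_i\theta_j2^{i-j}\le K.$$

*Lower bound.* In the Gibbs variational principle for $\ln\mathcal Z(1)$, use the marginal $\nu$ on $[1,n]$ of a ring approximating the state. Conditioning $\nu$ on $\Omega$ costs $o(L)$.

Each layer of the ring lies in $n$ of the $T$ translates of the window. By Shearer's entropy inequality [21], the ring entropy is therefore at most $T/n$ times that of $\nu$. Using $\ln Q\le0$ and (3), the entropy of $\nu$ plus its average of $\ln P_0+U$ is, in expectation and in the limit, at least $L[n\phi(k)-\ln2]$.

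Next, evaluate $\mathbb E\langle V\rangle/L$ by (4). The layers $1,\dots,n$ contribute $b$. For each $j$, the $2^j$ layers preceding the window contribute at least $\theta_jd_j$. The terms $\zeta$ attached to these layers cost at most $\sum_j2nk^22^jq^p\le4$. All other terms are nonnegative. Thus

$$\liminf L^{-1}\mathbb E\ln\mathcal Z(1)\ge n\phi(k)-\ln2+b+\sum_j\theta_jd_j-4.\tag{11}$$

*Upper bound.* In case (a), note first that

$$\mathcal Z(0)\le2^{-L}\mathbf 1^{\top}(Q^{1/2}WQ^{1/2})^n\mathbf 1\le\lambda^n.$$

Integration by parts gives

$$\frac d{d\gamma}\mathbb E\ln\mathcal Z=\mathbb E\big\langle\mathrm{Cov}(V(s),U(s)+\gamma V(s))-\mathrm{Cov}(V(s),U(s')+\gamma V(s'))\big\rangle.$$

The subtracted covariance is nonnegative because $\xi\ge0$. So the derivative is at most $L(b+K)$ for $0\le\gamma\le1$.

In case (b), use $\mathbb E\ln\mathcal Z(1)\le\ln\mathbb E\mathcal Z(1)$. Insert the factor $\exp(L\sum_{t<u}J(u-t)[R_{tu}-C(u-t)])$, which is $e^{O(\epsilon L)}$ on $\Omega$, and then drop the constraint. The sum factorizes over loci and gives $L(B_n+b+K)$.

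In both cases,

$$\limsup L^{-1}\mathbb E\ln\mathcal Z(1)\le n\phi(k)+b+K.\tag{12}$$

Comparing (11) with (12) and choosing $\theta\propto d$ gives $\sum_jd_j^2\le K$. The numbers $\eta_i=(k2^i)^{2/p}C(2^i)$ therefore satisfy $\sum_{i\le N}\eta_i^{2p}\le K$.

Finally, let $\ell=2^j$ with $1/k\le\ell\le n$. Lemma 4(ii), (F1) and (7) give

$$S_\ell\le2C(\ell)+Kk^{2/p}\sum_{a=0}^{\ell}C(a)(\ell+1-a)^{2/p-1}\le K2^{-j(1-2/p)}+K\sum_{i\le j}\eta_i2^{-(j-i)(1-2/p)}.$$

The second inequality groups $a$ into dyadic blocks. Young's convolution inequality yields (10). ∎

**Proof of the theorem.** By Lemma 4, $m(k)=0$ implies $k\le e\le\sqrt{2\ln2}$. So $k_{\rm t}\le\sqrt{2\ln2}$.

For small $k$, eq. (8) makes the couplings a small perturbation of the chain $J=0$, for which $S_\ell=2(\tanh\beta)^{\ell+1}$. By (F4) the susceptibility stays bounded, and (9) forces $q=0$. So $k_{\rm t}>0$.

*Part 1.* For $k>2$, Lemma 4(i) gives $q\ge\xi(q)>0.4$. Now let $k\le2$. Choose $\Lambda$ so that more than $4^{2p}K$ values of $j$ satisfy $1\le k2^j\le\Lambda$, with $K$ as in (10). This choice does not depend on $k$ or $\mu$.

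If $q\le\Lambda^{-2/p}$, Lemma 6(a) provides $\ell\le\Lambda/k$ with $S_\ell\le1/4$. By Lemma 5, every state thus has either $q=0$ or

$$q\ge m_0:=\min(0.4,\ \Lambda^{-2/p},\ q_\Lambda).$$

Lemma 4(iii) transfers this gap to $m$. Upper semicontinuity gives $m(k_{\rm t})\ge m_0$.

*Part 3.* By Lemma 4(ii), a state with $q=0$ solves (1). When a solution exists, iterating (1) from zero produces the smallest one, $C_k$. By (F1), it lies below every solution at every $k'\ge k$.

Write $\mathcal E(C)=\sum_t\xi(C(t))$. If $m(k)=0$ and $\phi'(k)$ exists, all states at $k$ solve (1) and have $\mathcal E=\phi'(k)/k$. If one of them is $C_k$, then all are.

Near any $J$ with $S_\ell(J)<1$, the derivative of $\Phi$ is the matrix

$$D(t,r)=\sum_x\langle\tau_0\tau_t;\tau_x\tau_{x+r}\rangle,\qquad t,r\ge1.$$

It is symmetric, and by (F2) its rows and columns sum to at most $\chi^2$. Its entries are strictly positive when $J>0$ everywhere. Indeed, all terms are nonnegative, and the term $x=0$ is the covariance, given $\tau_0$, of two spins that coincide or are directly coupled.

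For small $k$, this bound makes (1) a contraction in $\ell^1$. The only state is then $C_k$, and so $k_1>0$. Let $\kappa\le k_1$ be maximal such that $C_k$ is the only state for every $k<\kappa$.

On $(0,\kappa)$, $C_k$ is nondecreasing in $k$. It is also continuous, because limits of states are states. By (7), its limit at $\kappa$ is a state with $q=0$, and this limit is $C_\kappa$. Along this branch the terms in $dC$ cancel in the differential of $B_n$, leaving

$$dB_n=k\sum_{t,u=1}^n\xi(C(t-u))\,dk+\sum_{t<u}\big[\langle\tau_t\tau_u\rangle_{[1,n]}-C(u-t)\big]\,dJ(u-t)\le n\phi'(k)\,dk.$$

The inequality holds because $dJ\ge0$ and, by (F1), each bracket is nonpositive. Since $B_n$ and $\phi$ vanish at $k=0$, we get $B_n\le n\phi(\kappa)$ for every $n$. Lemma 6(b) then shows that

$$S_\ell(\kappa^2\xi'(C_\kappa))\le1/4\quad\text{for some }\ell.\tag{13}$$

In particular, $C_\kappa$ is summable. It remains to show that $\kappa=k_1$.

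Consider solutions $(k,C)$ of (1) near $(\kappa,C_\kappa)$ that obey (7) with $q=0$. We claim that such a pair is determined by $\mathcal E(C)$.

Take two sequences of distinct pairs $(k,C)$ and $(k',C')$, with $k\le k'$, converging to $(\kappa,C_\kappa)$. By (7) and (13), their couplings are eventually dominated by one coupling with $S_\ell<1$. Normalize $(C'-C,\ k'^2-k^2)$ to unit $\ell^1$ norm.

Since $\xi''(C(t))\to0$ uniformly as $t\to\infty$, the correspondingly normalized $J'-J$ is tight in $\ell^1$. Dominated convergence gives a subsequential $\ell^1$ limit $(u,\delta)$ with

$$u=D\big(\omega u+\delta\,\xi'(C_\kappa)\big),\qquad\omega=\kappa^2\xi''(C_\kappa)>0,\qquad\delta\ge0.$$

Here $u\ne0$, since otherwise $\delta=1$ and the right side would be positive.

Applied to $(k,C_k)$ and $(\kappa,C_\kappa)$ with $k\uparrow\kappa$, this construction gives a function $f$ with $f\ge D\omega f>0$. Applied to pairs with equal $\mathcal E$, it gives a $u$ with $\sum\xi'(C_\kappa)u=0$, so $u$ changes sign. Its negative part then satisfies $u_-<D\omega u_-$ everywhere. By symmetry of $D$,

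$$\sum\omega fu_-<\sum\omega f\,D\omega u_-=\sum\omega u_-\,D\omega f\le\sum\omega fu_-.$$

This is impossible, and the claim follows.

Now suppose $\kappa<k_1$. The only state at $\kappa$ is then $C_\kappa$, so the states at $k'$ slightly above $\kappa$ are close to it. The solution $C_{k'}$ lies between $C_\kappa$ and any such state.

Since $\phi'(k)/k$ is continuous on $(0,k_1)$, some state at some $k\in[\kappa,k']$ has the same $\mathcal E$ as $C_{k'}$. By the claim, $k=k'$ and this state is $C_{k'}$. It is therefore the only state at $k'$, contradicting the maximality of $\kappa$. Hence $\kappa=k_1$. Integrating $\phi'=k\,\mathcal E(C_k)$ completes part 3.

*Part 2.* Suppose $m(k_{\rm t})=0$. Then there are states with $q_n>0$, at points $k_n\downarrow k_{\rm t}$, converging to a state at $k_{\rm t}$. The limit has $q=0$, so $q_n\to0$, and $J_n\to J$ in $\ell^1$ by (7). By Lemma 5, the limit state must satisfy

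$$S_\ell(J)\ge1/2\quad\text{for all }\ell.\tag{14}$$

If $\phi'$ has no jump in $(0,k_{\rm t}]$, then $k_1=k_{\rm t}$ and the only state there is $C_{k_1}$. This makes (14) contradict (13), and proves the alternative.

Finally, Lemma 4(i) gives $\phi(k_{\rm t})\ge k_{\rm t}^2/2$. The bound $\lambda\le\mathrm{Tr}A$ gives $\phi(k)\le k^2/2+\beta$ for all $k$. By convexity, $e\le k_{\rm t}+\sqrt{2\beta}$. The limit state therefore has $k_{\rm t}\,\xi(C(t))\le\sqrt{2\beta}$ for $t\ne0$.

Together with the tail bound (7), this shows that $S_0\le2\beta+\sum_{t\ne0}J(t)$ tends to zero as $\mu\to1/2$. Again (14) fails, so $m(k_{\rm t})>0$ for $\mu$ close to $1/2$. ∎

The first order transition found in [6] is thus not a consequence of independent fitnesses. It occurs in every landscape of the above family, where the interactions involve three or more loci. For even $p$ the jump of the overlap is bounded below uniformly in the mutation rate. The restriction $p\ge3$ is expected to be sharp, since replica theory predicts a continuous transition for the continuous-time model with $p=2$ [14].

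Two questions remain open. For odd $p$ and general $\mu$, we have not excluded that the first order transition lies between two free phases, with the overlap appearing continuously. Also, the theorem concerns the mean fitness and the ancestors. It does not decide whether the overlap of the surface layer jumps as well, or is smoothed by Tarazona's wetting [3].
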